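\documentclass[reprint,amssymb,amsmath,aip,apl]{revtex4-1}
\usepackage{bm}
\usepackage[utf8]{inputenc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Fidelity limit for uninterrupted transmission of entangled photons over deployed fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polarization-entangled photons in installed fiber need active stabilization. Reference light at the photon wavelength interrupts the link, while reference light at other wavelengths sees a different birefringence.
Here, we derive how much fidelity the second, uninterrupted approach has to lose. We find the exact worst-case limit for any set of reference wavelengths and any polarimeter accuracy, and show that a fixed weighted sum of measured Jones matrices attains it. In randomly coupled fiber, $m$ references suppress the mean infidelity to order $2m$ in the detuning, and this order is optimal. For the dispersion of a metropolitan link on which wavelength multiplexing had been ruled out, four references at least 1\,nm from the photons leave a dispersion-induced infidelity below $4.5\times10^{-5}$. This is at least 18 times less than any controller can reach from readings at $\pm1$\,nm. The results are theoretical.
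\end{abstract}

\maketitle

A general purpose quantum network \cite{kimble} has to supply entanglement whenever its users ask for it, and over fiber that is already in the ground. Polarization is the natural encoding for single quantum emitters, but the birefringence of installed fiber drifts and must be tracked. Xiang \emph{et al.} \cite{xiang} did so for a week, sending entangled photons from a quantum dot over 18.23\,km in Cambridge. They obtained a fidelity of 91.3\%, against 94.7\% at the source, with a duty cycle of 98\%. Quantum-dot photons have since reached 94.5\% over 35.8\,km \cite{strobel}.

There are two competing ways to send classical references through the link. Time-division multiplexing probes the fiber at the photon wavelength, and the quantum channel is closed while it does so. Wavelength-division multiplexing never closes the channel, but polarization mode dispersion (PMD) makes it measure the wrong rotation. In Cambridge the polarization changed by $20^\circ$ per nanometer, and wavelength multiplexing was rejected for this reason \cite{xiang}. Craddock \emph{et al.} \cite{craddock} reached the same conclusion in New York, where time multiplexing gave 99.84\% uptime with a fidelity threshold of 99\%. A similar system in Berlin restores reference fidelities of 99.5--99.9\% at each interruption \cite{borowska}.

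Several groups have nevertheless used detuned references. Xavier \emph{et al.} \cite{xavier} placed one reference on each side of the signal and gave a first-order condition for this to work. They measured an added error rate of 0.044\% on an 8.5\,km fiber. Wang \emph{et al.} \cite{wang} proposed tracking the midpoint of two references on the Poincar\'e sphere and studied it by simulation. Chapman \emph{et al.} \cite{chapman} ran a deployed link without downtime for over 30 hours, at a relative fidelity of $0.94\pm0.03$. Shi \emph{et al.} \cite{shi} recently used closely spaced auxiliary wavelengths to hold the excess error rate below 1\% on a strongly dispersive spool. To our knowledge, the best fidelity that detuned references allow has not been determined. Here, we find it exactly for the worst-case fiber, to all orders of PMD, together with a controller that attains it. For randomly coupled fiber we find the optimal order of suppression, and prove that a simple four-reference rule outperforms every rule based on the two side channels at the Cambridge dispersion. We report no experiment or simulation.

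We describe the link by the standard wave-plate model \cite{gordon}. Let $\omega$ be the angular frequency measured from that of the entangled photons. Up to a scalar factor, the Jones matrix of a fiber with $N$ sections is
\begin{equation}
U(\omega)=V R_N(\omega)\cdots R_1(\omega),\quad
R_k=e^{-i\omega\tau_k\,\bm n_k\cdot\bm\sigma/2}.
\label{eq:model}
\end{equation}
Section $k$ has differential delay $\tau_k>0$ and unit axis $\bm n_k$, and $\bm\sigma$ are the Pauli matrices. Frequency-independent rotations between sections have been collected in $V\in SU(2)$, which only redirects the axes. The model neglects polarization-dependent loss, and it needs to hold only over the band occupied by photons and references.

We regard matrices $q_0I-i\bm q\cdot\bm\sigma$ with real coefficients as vectors in $\mathbb R^4$, with $U\cdot U'=\frac12\tr U^\dagger U'$. Then $SU(2)$ is the unit sphere. If one photon of the Bell state $|\Phi^+\rangle$ crosses the fiber and the receiver applies $C^\dagger\in SU(2)$, the infidelity is
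\begin{equation}
\epsilon=1-F=1-[C\cdot U(0)]^2 .
\end{equation}
Thus $\sqrt\epsilon$ is the distance from $U(0)$ to the line through $C$. It is also a trace distance between pure states, so it obeys the triangle inequality.

References are sent at $m$ distinct nonzero detunings $\omega_j$. At each one, two input states at right angles on the Poincar\'e sphere determine the rotation and give a reading $Y_j\in SU(2)$. We allow arbitrary reading errors subject to
\begin{equation}
Y_j\cdot U(\omega_j)\ge\gamma=\sqrt{1-\delta^2},\qquad 0\le\delta<1,
\label{eq:reading}
\end{equation}
which is a rotation error of at most $2\arcsin\delta$. Polarimetry leaves the sign of $Y_j$ open. The relative signs are fixed once, by sweeping a laser across the band before quantum traffic starts, and are then kept by giving each reading a positive overlap with the previous one. This is correct whenever $U$ moves through less than $\pi/2-2\arcsin\delta$ between readings.

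The controller we propose forms a weighted sum of the readings with fixed real weights and normalizes it:
\begin{equation}
C=S/|S|,\qquad S=\sum_j w_jY_j .
\label{eq:rule}
\end{equation}
Any $C$ may be used if $S=0$. Equation~(\ref{eq:reading}) gives $|\gamma Y_j-U(\omega_j)|^2\le1-\gamma^2=\delta^2$. Since $\gamma S$ lies on the line through $C$,
\begin{equation}
\sqrt\epsilon\le\Big|U(0)-\sum_jw_jU(\omega_j)\Big|+\delta\sum_j|w_j| .
\label{eq:upper}
\end{equation}

We compare this rule with all controllers that apply a trace-preserving operation $\Lambda$, chosen in any way from the readings, to the received polarization qubit. The fidelity obtained from a two-photon state $\rho$ is $\tr\rho\rho'$, where $\rho'=(\mathrm{id}\otimes\Lambda^\dagger)(|\Phi^+\rangle\langle\Phi^+|)$. As $\Lambda^\dagger$ is unital, $\rho'$ is a density matrix. The mean fidelity over fibers that give the same readings is therefore at most the largest eigenvalue of their averaged output state. For two equally likely fibers $U_\pm$ this gives
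\begin{equation}
\tfrac12(\epsilon_++\epsilon_-)\ge\tfrac12\big(1-|U_+(0)\cdot U_-(0)|\big).
\label{eq:pair}
\end{equation}

Our first result concerns a fiber about which only a bound $\sum_k\tau_k\le T$ is known. Let $\mathcal B$ be the set of entire functions of exponential type at most $T/2$ that are real and bounded by 1 in modulus on the real axis, and define
\begin{equation}
E=\sup\{f(0):f\in\mathcal B,\ |f(\omega_j)|\le\delta\text{ for all }j\}.
\label{eq:E}
\end{equation}
If $E^2\le1/2$, then
\begin{equation}
\min_{\text{controllers}}\ \sup_{\text{fibers, readings}}\ \epsilon=E^2 ,
\label{eq:main}
\end{equation}
and a rule of the form (\ref{eq:rule}) attains the minimum. If $E^2>1/2$, no controller guarantees a fidelity above $1/2$. The proof joins two known tools: the duality argument of Smolyak for optimal recovery of linear functionals \cite{micchelli}, and the synthesis of birefringent filters by Harris, Ammann and Chang \cite{harris}, also used in quantum signal processing \cite{haah}. What is new is that the resulting bounds coincide for the nonlinear problem on $SU(2)$, including reading errors.

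We begin with an approximation step. Let $\mathcal P\subset\mathcal B$ consist of the finite sums of exponentials $e^{i\omega t}$ in which every $t$ is a rational multiple of $T/2$. The vectors $(f(0),f(\omega_1),\dots,f(\omega_m))$ with $f\in\mathcal P$ form a convex symmetric set $K$. It spans $\mathbb R^{m+1}$, because the functions $1,e^{i\omega_jt}$ of $t$ are linearly independent on any dense subset of an interval. Hence the origin is an interior point of $K$. Now take $f\in\mathcal B$ and a positive integer $L$, and form Levitan's periodization \cite{achieser}
\begin{equation}
\sum_{k\in\mathbb Z}f\big((1-\tfrac1L)v_k\big)\sinc^2\frac{Tv_k}{4L},
\quad v_k=\omega+\frac{4\pi Lk}{T},
\end{equation}
with $\sinc u=\sin u/u$. The $\sinc^2$ factors sum to 1. By Poisson summation this function lies in $\mathcal P$, and it tends pointwise to $f$ as $L\to\infty$. The vector of $f$ is thus in the closure of $K$, and its multiple by any factor in $[0,1)$ is in $K$.

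To obtain the upper bound in Eq.~(\ref{eq:main}), let $E(\bm v)$ be the supremum of $f(0)$ over $f\in\mathcal B$ with $|f(\omega_j)-v_j|\le\delta$. This function of $\bm v\in\mathbb R^m$ is concave and finite near the origin. It therefore has a supporting plane there, $E(\bm v)\le E+\sum_jw_jv_j$. Taking $v_j=f(\omega_j)-\delta\sgn w_j$ gives
\begin{equation}
f(0)-\sum_jw_jf(\omega_j)+\delta\sum_j|w_j|\le E
\label{eq:dual}
\end{equation}
for every $f\in\mathcal B$. By Eq.~(\ref{eq:model}), the component of $U(\omega)$ along any fixed unit vector belongs to $\mathcal B$. Choosing that vector along $U(0)-\sum_jw_jU(\omega_j)$ and using Eq.~(\ref{eq:upper}) gives $\epsilon\le E^2$.

For the lower bound we construct two fibers that the references cannot tell apart. Let $0\le\beta<E$ and $\beta^2\le1/2$. The approximation step supplies $b\in\mathcal P$ with $b(0)=\beta$, $|b(\omega_j)|\le\delta$ and $\sup|b|<1$. For some even $N$, it is a Laurent polynomial in $z=e^{i\omega T/N}$ with powers between $-N/2$ and $N/2$. By the Fej\'er--Riesz theorem, $1-b^2=|p(z)|^2$ on $|z|=1$ for a polynomial $p$ of degree at most $N$. With $a=z^{-N/2}p$, set
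\begin{equation}
U_\pm(\omega)=\begin{pmatrix}a&\mp b\\ \pm b&a^*\end{pmatrix}\in SU(2).
\end{equation}
To see that these are fibers, write either one as $\sum_{l=-N/2}^{N/2}A_lz^l$. Unitarity gives $A_{N/2}A_{-N/2}^\dagger=0$, and the unit determinant makes both $A_{\pm N/2}$ singular. So there is a rank-one projector $\Pi$ with $A_{N/2}\Pi=0$ and $A_{-N/2}(I-\Pi)=0$. The matrix $z^{-1/2}\Pi+z^{1/2}(I-\Pi)$ is a section of delay $T/N$, and multiplying on the right by its inverse lowers $N$ by one. After $N$ steps a constant remains, which is Eq.~(\ref{eq:model}) with total delay $T$.

The readings $Y_j=\mathrm{diag}(a,a^*)/|a|$, evaluated at $\omega_j$, have overlap $|a|\ge\gamma$ with both fibers. At the photon frequency, $U_+(0)\cdot U_-(0)=1-2\beta^2$. By Eq.~(\ref{eq:pair}), one of the two has $\epsilon\ge\beta^2$. Letting $\beta\to\min(E,1/\sqrt2)$ completes the proof. A record of earlier readings does not help. Indeed, if $p$ is chosen with no zeros in the unit disk and $p(0)>0$, it varies continuously as $b$ is scaled up from zero. The two fibers then drift apart from a common initial state while giving identical readings throughout.

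The limit can be evaluated for the layouts of practical interest. Put $x=T\Delta/2$ and $\alpha=\arccos\delta$. For one reference at $\Delta$, or two at $\pm\Delta$, and $0<x<\alpha$,
\begin{equation}
E_1=\cos(\alpha-x),\qquad E_2=\cos\sqrt{\alpha^2-x^2}.
\label{eq:onetwo}
\end{equation}
For exact readings and small $x$ the infidelities are $x^2$ and $x^4/\pi^2$ to leading order. If any finite set of references may be used outside a guard band $|\omega|<\Delta$, and $\delta\cosh x\le1$, then
\begin{equation}
\inf E=\delta\cosh x .
\label{eq:guard}
\end{equation}
A guard band therefore creates no error floor of its own. Its whole cost is to multiply the reading infidelity $\delta^2$ by $\cosh^2(T\Delta/2)$, as long as the product is at most $1/2$. Finally, for $2n$ references on the grid $\pm\Delta,\dots,\pm n\Delta$ with $x<\pi$,
\begin{equation}
E\le2\sqrt n\,\big[\sin^{2n}(x/2)+\delta\big],
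\label{eq:grid}
\end{equation}
whereas $E=1$ for every $n$ if $x\ge\pi$. With exact readings, a channel grid thus allows arbitrarily high guaranteed fidelity precisely when its spacing $\Delta/2\pi$ is below $1/T$.

To derive these formulas we choose units with $T/2=1$, so that $\Delta=x$. We use two classical facts \cite{boas}: every $f\in\mathcal B$ satisfies $|f(\omega)|\le e^{|\mathrm{Im}\,\omega|}$, and on the real axis it satisfies the Duffin--Schaeffer inequality $f'^2+f^2\le1$. The latter makes $\arccos f$ Lipschitz with constant 1. This gives $E_1$, with equality for $f=\cos(\omega+\alpha-x)$. It also gives $|f(\omega+x/2)-f(\omega-x/2)|\le2\sin(x/2)$ for $x\le\pi$. By iteration, the central difference of order $2n$ is bounded by $[2\sin(x/2)]^{2n}$. At $\omega=0$ that difference equals $(-1)^n\binom{2n}{n}[f(0)-\sum_jw_jf(jx)]$, with
\begin{equation}
w_j=(-1)^{j+1}\binom{2n}{n+j}\Big/\binom{2n}{n},\quad 0<|j|\le n .
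\label{eq:weights}
\end{equation}
Since $1+\sum_j|w_j|=4^n/\binom{2n}{n}\le2\sqrt n$, Eq.~(\ref{eq:grid}) follows. Such exponential convergence is familiar from oversampling of scalar signals \cite{huang}. For $x\ge\pi$, the function $\sinc(\pi\omega/x)$ lies in $\mathcal B$ and vanishes at all references, so $E=1$.

The other two formulas have extremal functions of the type studied by Akhiezer \cite{achieser}. For symmetric references we may replace $f$ by its even part. Let $\kappa=\sqrt{\alpha^2-x^2}$. Then $g(u)=f(\sqrt{u^2-\kappa^2})$ is even and entire, and $g(u)/\sin u$ is uniformly bounded on the squares of half-side $(k+\frac12)\pi$ about the origin. The residues of $u^2g(u)/[(u^2-\alpha^2)(u^2-\kappa^2)\sin u]$ therefore sum to zero:
\begin{multline}
\frac{\kappa f(0)}{\sin\kappa}=\frac{\alpha f(x)}{\sin\alpha}\\
+2x^2\sum_{k\ge1}\frac{k^2\pi^2\,(-1)^kg(k\pi)}{(k^2\pi^2-\alpha^2)(k^2\pi^2-\kappa^2)} .
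\end{multline}
Here $f(x)\le\delta$ and $(-1)^kg(k\pi)\le1$, and their coefficients are positive. All these bounds are met by $f=\cos\sqrt{\omega^2+\kappa^2}$, so $E_2=\cos\kappa$. The same argument applied to $f(\sqrt{u^2+x^2})/[(u^2+x^2)\sin u]$ gives
\begin{equation}
f(0)=x\sinh x\sum_{k\in\mathbb Z}\frac{(-1)^kf(\sqrt{x^2+k^2\pi^2})}{x^2+k^2\pi^2}.
\end{equation}
The moduli of the coefficients sum to $\cosh x$. References at $\pm\sqrt{x^2+k^2\pi^2}$ for $0\le k<n$ thus give $E\le\delta\cosh x+O(1/n)$. Conversely, $\delta\cos\sqrt{\omega^2-x^2}$ lies in $\mathcal B$, is bounded by $\delta$ outside the guard band, and equals $\delta\cosh x$ at zero. This proves Eq.~(\ref{eq:guard}).

A long installed fiber is rarely close to the worst case. Our second result therefore concerns random mode coupling, in which the axes and $V$ are independent and uniformly distributed. The root-mean-square differential group delay is then $\tau=(\sum_k\tau_k^2)^{1/2}$, which for equal sections is $\sqrt N$ times smaller than the total delay. We use the Lagrange weights $w_j=\prod_{l\ne j}\omega_l/(\omega_l-\omega_j)$, which reduce to Eq.~(\ref{eq:weights}) on the grid and require no knowledge of the fiber. For any number of sections and any delays, the ensemble average obeys
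\begin{equation}
\sqrt{\langle\epsilon\rangle}\le\frac{\sqrt{(2m-1)!!}}{m!}\prod_{j=1}^m\frac{\tau|\omega_j|}{2}+\delta\sum_j|w_j| .
\label{eq:random}
\end{equation}

To show this, average $U(\omega)^\dagger U(\omega')$ over $\bm n_N$, then over $\bm n_{N-1}$, and so on. Each step leaves a scalar, so
\begin{equation}
\langle U(\omega)\cdot U(\omega')\rangle=\prod_k\cos\frac{\tau_k(\omega-\omega')}{2}=\langle e^{i(\omega-\omega')X}\rangle ,
\end{equation}
where $X=\frac12\sum_ks_k\tau_k$ with independent fair signs $s_k$. This is the Jones-matrix counterpart of the PMD autocorrelation of Karlsson and Brentel \cite{karlsson}. Expanding the square yields
\begin{equation}
\Big\langle\Big|U(0)-\sum_jw_jU(\omega_j)\Big|^2\Big\rangle
=\Big\langle\Big|1-\sum_jw_je^{i\omega_jX}\Big|^2\Big\rangle .
\label{eq:mse}
\end{equation}
By the Hermite--Genocchi formula for the interpolation remainder, the modulus on the right is at most $|X|^m\prod_j|\omega_j|/m!$. The even moments of a sign do not exceed those of a standard Gaussian, so $\langle X^{2m}\rangle\le(2m-1)!!\,(\tau/2)^{2m}$. Equation~(\ref{eq:upper}) and Minkowski's inequality now give Eq.~(\ref{eq:random}).

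We next bound what any controller acting on the current readings can do in this ensemble, even when the readings are exact. Put $y=\tau\Delta/2$. With one reference at $\Delta$, and all $\tau_k\Delta\le2$,
\begin{equation}
\langle\epsilon\rangle\ge\tfrac34\big(1-e^{-4y^2/3}\big).
\label{eq:low1}
\end{equation}
With two references at $\pm\Delta$, and $N$ equal sections,
\begin{equation}
\langle\epsilon\rangle\ge\tfrac13\big(1-\tfrac1N\big)y^4-\tfrac58y^6-\tfrac{105}{8}y^8 .
\label{eq:low2}
\end{equation}
With $m$ references at $\omega_j=\nu_j\Delta$ for fixed $\nu_j$, and $N\ge2m$, there is a constant $c>0$, depending on the delays and the $\nu_j$, such that
\begin{equation}
\langle\epsilon\rangle\ge c\,\Delta^{2m}
\label{eq:lowm}
\end{equation}
for all small $\Delta$. The order in Eq.~(\ref{eq:random}) is therefore optimal. All three proofs use that the law of the axes is invariant under a common rotation, which acts on products of the $R_k$ by conjugation.

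For Eq.~(\ref{eq:low1}), note that $U(\Delta)^\dagger U(0)$ depends only on the axes, while $U(\Delta)$ is independent of them. Given the reading, the averaged output is $U(\Delta)$ applied to a mixture of $|\Phi^+\rangle$ and white noise. On the Poincar\'e sphere, section $k$ averages to $r_k=(1+2\cos\tau_k\Delta)/3$ times the identity. The largest eigenvalue of the averaged output is thus $(1+3\prod_kr_k)/4$. The claim follows from $0\le r_k\le e^{-\tau_k^2\Delta^2/3}$.

For Eq.~(\ref{eq:low2}), let $P=[U(\Delta)+U(-\Delta)]/2$ and $Q=U(0)-P$. For $P\ne0$, write $U(\omega)=MG(\omega)$ with $M=P/|P|$, and let $\theta$ be the angle between $M$ and $U(0)$. The function $G$ depends only on the axes, $M$ is uniform and independent of it, and $G(-\Delta)=G(\Delta)^\dagger$. Consider $\tilde G(\omega)=G(-\omega)^\dagger$. Up to conjugation by a frequency-independent matrix, it is the function $G$ of the fiber with its sections in reverse order. Both functions have conjugation-invariant laws, so $\tilde G$ has the same law as $G$. The fibers $MG$ and $M\tilde G$ are therefore equally distributed. They give the same readings, and their overlap at $\omega=0$ is $\cos2\theta$. Equation~(\ref{eq:pair}) gives
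\begin{align}
\langle\epsilon\rangle&\ge\langle\min(\sin^2\theta,\cos^2\theta)\rangle\nonumber\\
&\ge\langle|Q|^2\rangle-\langle(1-|P|)^2\rangle-2\langle|Q|^4\rangle ,
\label{eq:three}
\end{align}
where the minimum is read as zero if $P=0$. The second inequality holds fiber by fiber. If $|Q|^2\ge1/2$, which includes $P=0$, its right side is not positive. Otherwise $\sin\theta\le|Q|$ and $\theta<\pi/4$. Then $\sin^2\theta\ge2(1-\cos\theta)-|Q|^4$, and $2(1-\cos\theta)\ge2|P|(1-\cos\theta)=|Q|^2-(1-|P|)^2$.

It remains to bound the three averages. From Eq.~(\ref{eq:mse}), $(1-\cos t)^2\ge t^4/4-t^6/24$ and $\langle X^4\rangle=(3-2/N)(\tau/2)^4$, we have
\begin{equation}
\langle|Q|^2\rangle=\langle[1-\cos(\Delta X)]^2\rangle\ge\big(\tfrac34-\tfrac1{2N}\big)y^4-\tfrac58y^6 .
\end{equation}
The ensemble is stationary in $\omega$, because a frequency shift rotates each axis by an amount that depends only on earlier axes. The angle $\phi$ between $U(\Delta)$ and $U(-\Delta)$ is at most $\int_{-\Delta}^{\Delta}|U'|\,d\omega$, and $1-|P|=1-\cos(\phi/2)\le\phi^2/8$. The fourth moment of $|U'(0)|=\frac12|\sum_k\tau_k\bm n_k|$ is $(\frac53-\frac2{3N})(\tau/2)^4$. Jensen's inequality then gives
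\begin{equation}
\langle(1-|P|)^2\rangle\le\big(\tfrac5{12}-\tfrac1{6N}\big)y^4 .
\end{equation}
Finally, replace each $\bm n_k$ by $s_k\bm n_k$, which preserves the ensemble. Then $U''(0)$ is a sum of sign-independent unit vectors, weighted by the terms in the expansion of $X^2$. Products of signs have nonnegative means and overlaps of unit vectors are at most 1, so $\langle|U''|^4\rangle\le\langle X^8\rangle\le105(\tau/2)^8$. Since $Q=-\frac12\int_{-\Delta}^{\Delta}(\Delta-|\omega|)U''d\omega$, we obtain $\langle|Q|^4\rangle\le\frac{105}{16}y^8$. Inserting these bounds in Eq.~(\ref{eq:three}) proves Eq.~(\ref{eq:low2}).

For Eq.~(\ref{eq:lowm}), regard $\ell(\omega)=\log[U(\omega_1)^\dagger U(\omega)]$ as a vector in $\mathbb R^3$. Put $\omega_{m+1}=0$, and let $D_r$ be the divided difference of $\ell$ on $\omega_1,\dots,\omega_{r+1}$. The readings are equivalent to $D_1,\dots,D_{m-1}$ together with $U(\omega_1)$, which is independent of the axes. By Newton's formula, $\ell(0)$ equals a function of the readings plus $D_m\prod_{j=1}^m(-\omega_j)$. The map from the axes to $(D_1,\dots,D_m)$ depends smoothly on $\Delta$, and at $\Delta=0$ it returns the first $m$ Taylor coefficients of $\log(R_N\cdots R_1)$.

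That map has full rank when the first $m$ axes point along $\bm e_3$ and the others along $\bm e_1$. To check this, call the two block products $W_1$ and $W_2$, and write a variation of $W_2W_1$ as $W_2\,\xi(\omega)\,W_1$. Identify the plane normal to $\bm e_3$ with $\mathbb C$. Tilting axis $k\le m$ makes $\xi$ an arbitrary complex multiple of $e^{i\omega t_{k-1}}-e^{i\omega t_k}$, where $t_k=\tau_{k+1}+\dots+\tau_m$. Since $t_0>\dots>t_m=0$, a Vandermonde determinant shows that the Taylor coefficients of orders 1 to $m$ can be chosen freely in this plane. The second block does the same in the plane normal to $\bm e_1$, and the two planes span $\mathbb R^3$. The variation of the logarithm is $\xi$ multiplied by an analytic matrix that equals the identity at $\omega=0$, which preserves the rank.

By the inverse function theorem with parameter $\Delta$, the law of $(D_1,\dots,D_m)$ then dominates a fixed positive multiple of the uniform measure on a fixed box, for all small $\Delta$. Pair the points of this box that differ by half its side in one component of $D_m$. Paired fibers give the same readings, while their values of $U(0)$ differ by an angle of order $\Delta^m$. Equation~(\ref{eq:pair}) yields Eq.~(\ref{eq:lowm}).

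\begin{table}[t]
\caption{Mean infidelity for $\tau\Delta=0.5$ and exact readings. The lower bounds, Eqs.~(\ref{eq:low1}) and (\ref{eq:low2}), are for $N\ge10$ equal sections. The upper bounds are from Eq.~(\ref{eq:random}).}
\label{tab:numbers}
\begin{ruledtabular}
\begin{tabular}{lccc}
References & Any controller & Rule (\ref{eq:rule}) & $\sum|w_j|$\\
\hline
$\Delta$ & $\ge5.9\times10^{-2}$ & $\le6.3\times10^{-2}$ & 1\\
$\pm\Delta$ & $\ge8.1\times10^{-4}$ & $\le3.0\times10^{-3}$ & 1\\
$\pm\Delta,\pm2\Delta$ & & $\le4.5\times10^{-5}$ & 5/3\\
$\pm\Delta,\pm2\Delta,\pm3\Delta$ & & $\le1.6\times10^{-6}$ & 11/5\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now apply the bounds to the Cambridge link, whose delay we have to estimate from the published figure. For many sections and small detuning, a polarization state moves on average through the angle $\sqrt{\pi/6}\,\tau\Delta$. The reported $20^\circ$ for 1\,nm \cite{xiang} then corresponds to $\tau\Delta\approx0.48$. We adopt $\tau\Delta=0.5$ at $\Delta/2\pi=172$\,GHz, which is 1\,nm at 1320\,nm. Table~\ref{tab:numbers} shows the outcome. A single reference loses about 6\%, which supports the decision against it in that experiment. With four references the rule is
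\begin{equation}
C\propto4\,(Y_{+\Delta}+Y_{-\Delta})-(Y_{+2\Delta}+Y_{-2\Delta}).
\label{eq:four}
\end{equation}
It improves on the best possible use of the two side channels by a factor of at least 18, and six references improve on it by at least 500. No reference is moved closer to the photons.

A working link has further errors, and the triangle inequality adds them to the right side of Eq.~(\ref{eq:random}). If actuator error and drift during one update together amount to a rotation of at most $2\arcsin\delta_a$, they add $\delta_a$. A polarization-independent photon spectrum with root-mean-square detuning $\Omega$ adds $\tau\Omega/2$, because $\langle|U(\omega)-U(0)|^2\rangle\le\tau^2\omega^2/4$. As an example, assume rotation errors of $0.5^\circ$ for both readings and actuation, and $\Omega/2\pi=2$\,GHz. Rule (\ref{eq:four}) then gives
\begin{equation}
\sqrt{\langle\epsilon\rangle}\le(6.68+7.28+4.37+2.91)\times10^{-3},
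\end{equation}
or $\langle\epsilon\rangle<4.6\times10^{-4}$. With $1^\circ$ errors the bound is $1.1\times10^{-3}$. For comparison, the feedback thresholds in Cambridge and New York correspond to infidelities of $7.5\times10^{-3}$ and $10^{-2}$ \cite{xiang,craddock}. A Bell-diagonal source of fidelity $F_0$ retains at least $F_0(1-\langle\epsilon\rangle)$ on average, so in the first example birefringence would lower 94.7\% to no less than 94.65\%.

After the initial sweep the duty cycle is 100\%, provided the actuator needs no resets. The switches in the quantum path are replaced by one add filter and one drop filter, however many references are used. Three effects lie outside the bounds. These are polarization-dependent loss, any departure of the local retardance from linearity in frequency, and background counts, including Raman scattering and leakage of the references. References at $-50$\,dBm have been found to add negligible Raman noise with moderate filtering \cite{chapman}, but all three effects would have to be measured on a given link. The figures above are thus guarantees within the stated model, and not a measured record.

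In summary, we have derived the exact worst-case fidelity of entanglement transmission stabilized by detuned references, and shown that a normalized weighted sum of Jones matrices attains it. In randomly coupled fiber the same form of rule gains two orders in the detuning for each added reference, which is the most that any controller can gain from those readings. At the dispersion that led to the use of time multiplexing in Cambridge, four references keep the dispersion-induced infidelity below $4.5\times10^{-5}$ without closing the quantum channel.

\end{document}
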